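# Prisms as Tambara functors: full faithfulness and the essential image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sulyma constructed a faithful and conservative functor from prisms to Tambara functors for $\mathbb Q_p/\mathbb Z_p$. We extend it to the groups $(\mathbb Q_p/\mathbb Z_p)^r$. For $r\ge2$ the extension is fully faithful on all classically complete prisms, in particular on all bounded prisms, and we determine its essential image. In rank one we determine exactly when fullness fails, identify the missing structure, and describe the image of transversal prisms. We also disprove Sulyma's conjectural characterization of crystalline prisms at every odd prime.

## 1. Introduction

### Previous results

For a prism $(A,I)$ put $I_n=I\phi(I)\cdots\phi^n(I)A$. Sulyma [S1] made the rings $A/I_n$ into a $C_{p^\infty}$-Tambara functor, extending Angeltveit's norm on Witt vectors [An]. His main result is that this gives a faithful and conservative functor. The introduction of [S1] leaves open two problems:

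1. Identify the image of this functor.
2. Identify the additional structure needed to recover $\delta$.

Mao [M] later extended the norm maps to animated prisms, and Wisdom [W] showed that the Tambara functors of transversal prisms are clarified. Sulyma [S2] and Zhang [Z] computed representation-graded norms over perfectoid bases. To my knowledge, neither a fullness theorem nor a solution of these two problems has appeared.

### Notation

Let $G=G_r=(\mathbb Q_p/\mathbb Z_p)^r$. A *$G$-Tambara functor* $T$ is a compatible system of Tambara functors [T] for the finite subgroups of $G$. It consists of rings $T(H)$, for $H\le G$ finite, with restrictions, transfers and norms. We work throughout in the full subcategory where all Weyl actions are trivial.

For any subgroup $S\le G$, let $T(S)$ be the limit, along restrictions, of $T(H)$ over the finite $H\le S$. Put
$$A=T(G),\qquad I=\ker(A\to T(0)).$$
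Every $T(H)$ is an $A$-algebra, and restrictions and transfers are $A$-linear.

For $M<H$ of index $p$, put $v_M^H=\operatorname{tr}_M^H(1)$. The basic formula, used by Sulyma for cyclic $H$, is
$$N_M^H(a)=a^p+(p-v_M^H)\,\delta(a).\tag{1}$$
In a $\delta$-ring its right side equals $\phi(a)-v_M^H\delta(a)$. We consider the following property of $T$.

**(L)** For each $a\in A$ there is an element $\delta(a)\in A$ such that (1) holds for all $M<H$ of index $p$.

Such an element is unique modulo the ideal
$$\mathfrak c(T)=\{y\in A:(p-v_M^H)y=0\text{ in }T(H)\text{ for all }M<H\text{ of index }p\}.$$

Let $\Omega(H)$ be the Burnside ring, with basis $[H/K]$. There is a map of Green functors
$$\varepsilon:A\otimes\Omega\to T,\qquad a[H/K]\mapsto\operatorname{tr}_K^H(a).$$
For a Mackey functor $X$, let $\Phi^HX$ be $X(H)$ modulo transfers from proper subgroups.

Every $S\le G$ is the direct sum of its maximal divisible subgroup $S^0$ and a finite group isomorphic to $\pi_0S=S/S^0$. Regarding a finite $\pi_0S$-set as an $H$-set for each finite $H\le S$ gives a ring map
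$$\varepsilon_S:A\otimes\Omega(\pi_0S)\to T(S).$$

If $S'<S$ has index $p$, the elements $N_{H\cap S'}^H(a)$, for finite $H\le S$ not contained in $S'$, are compatible under restriction by (2) below. They define $N_{S'}^S(a)\in T(S)$. We define $v_{S'}^S$ in the same way. For $r\ge2$ we fix the subgroup $\Sigma=\mathbb Q_p/\mathbb Z_p\oplus C_p$ of $G$.

A *$\delta$-pair* is a $\delta$-ring $A$ with an ideal $I$. We call it *complete* if $I$ is finitely generated and $A$ is $(p,I)$-adically complete and separated. Bounded prisms are complete [BS, Lemma 3.7]. Some separation hypothesis is needed even for faithfulness in rank one; see §7.

### New results

**Theorem A.** *There are functors $\mathcal P_r$ from $\delta$-pairs to $G_r$-Tambara functors, compatible with restriction along $G_r\subset G_{r+1}$, such that $\mathcal P_1$ is Sulyma's functor on prisms. For $r\ge2$, the functor $\mathcal P_r$ is fully faithful on complete $\delta$-pairs, and hence on complete prisms.*

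The theorem includes crystalline prisms, non-orientable prisms and prisms with $p$-torsion.

**Theorem B.** *For $r\ge3$, $\mathcal P_r$ is an equivalence from complete prisms to the full subcategory of $G_r$-Tambara functors satisfying:*

- **(B1)** *$\varepsilon_S$ is bijective for every infinite $S\le G$.*
- **(B2)** *$I$ is an invertible ideal, and $A$ is $(p,I)$-adically complete and separated.*
- **(B3)** *$\varepsilon$ is surjective, and each $A$-module $\Phi^H(\ker\varepsilon)$ becomes cyclic after localizing at any maximal ideal.*
- **(B4)** *$T(\Sigma)$ is spanned over $A$ by $1$ and the norms $N_{\Sigma^0}^{\Sigma}(x)$, $x\in I$.*

*For $r=2$ the same holds with (L) added to the list.*

Conditions (B1)–(B3) concern only the underlying Green functor. For $r\ge3$, no Frobenius lift or $\delta$-structure is assumed: (B1) forces one to exist.

In rank one, write $T_n=T(C_{p^n})$, and let $v_n\in T_n$ be the transfer of $1\in T_{n-1}$. Consider the following conditions.

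- **(C1)** Restrictions are surjective, every $T_n$ is derived $p$-complete, and $T_0$ has bounded $p$-power torsion.
- **(C2)** For $n\ge1$, $\ker(T_n\to T_0)$ is an invertible module over $T_n/\operatorname{tr}(T_0)$.
- **(C3)** $T_0$ is $p$-torsion-free, and $v_1-p\in\ker(T_1\to T_0)^p$.

**Theorem C.**

1. *Fix a complete prism $(A',I')$. The functor $\mathcal P_1$ is bijective on morphisms from every complete prism to $(A',I')$ if and only if $\mathfrak c(\mathcal P_1(A',I'))=0$. This holds for transversal prisms and fails for every nonzero crystalline prism.*
2. *Bounded prisms are equivalent to pairs $(T,\delta)$, where $T$ satisfies (C1) and (C2), and $\delta$ is a $\delta$-structure on $A=T(G_1)$ satisfying (1) and $\delta(I)A=A$. Morphisms of pairs are Tambara maps whose limit commutes with $\delta$.*
3. *$\mathcal P_1$ is an equivalence from transversal prisms to the full subcategory of Tambara functors satisfying (C1), (C2), (C3) and (L).*

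Part (1) shows that the bound $r\ge2$ in Theorem A is sharp.

Finally, [S1, Conjecture 3.16] predicts that $\mathcal P_1(A,I)$ is cohomological exactly when $I=(p)$. Sulyma proves this for $p=2$.

**Proposition D.** *For a prism $(A,I)$, the Tambara functor $\mathcal P_1(A,I)$ is cohomological if and only if $I^{p-1}\subset pA$. For every odd $p$, some non-crystalline prism satisfies this condition.*

### Standard facts used

Localizations of a $\delta$-ring at primes containing $p$ are $\delta$-rings. So are its completions along finitely generated ideals containing $p$ [BS, Lemmas 2.15 and 2.17].

If $I$ is invertible and $(p,I)$ lies in the Jacobson radical, the prism condition $p\in I+\phi(I)A$ is equivalent to $\delta(I)A=A$. It is also equivalent to $\delta(d)$ being a unit for each local generator $d$ of $I$ at a maximal ideal [BS, Lemmas 2.25 and 3.1].

We use the following facts on derived completeness along a finitely generated ideal $\mathfrak a$ [St, Tag 091N]. It depends only on $\sqrt{\mathfrak a}$, and it is preserved by limits and cokernels. A derived complete module $X$ with $X=\mathfrak aX$ is zero. In a derived complete ring, $\mathfrak a$ lies in the Jacobson radical.

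## 2. The Tambara functor of a δ-pair

For $K,L\le H$, the double coset formulas read
$$\begin{aligned}
\operatorname{res}^H_L\operatorname{tr}_K^Hx&=[H:K+L]\operatorname{tr}_{K\cap L}^L\operatorname{res}^K_{K\cap L}x,\\
\operatorname{res}^H_LN_K^Hx&=\big(N_{K\cap L}^L\operatorname{res}^K_{K\cap L}x\big)^{[H:K+L]}.
\end{aligned}\tag{2}$$

Let $c(x,y)=((x+y)^p-x^p-y^p)/p\in\mathbb Z[x,y]$. For $K\le M<H$ with $[H:M]=p$, Tambara's distributive law gives
$$N_M^H(x+y)=N_M^Hx+N_M^Hy+\operatorname{tr}_M^Hc(x,y),\tag{3}$$
$$N_M^H\operatorname{tr}_K^Mx=n_K\operatorname{tr}_K^H(x^p)+\sum_Ln_L\operatorname{tr}_L^HN_K^Lx.\tag{4}$$
Here $L$ runs over subgroups with $L\cap M=K$ and $[L:K]=p$.

The integers $n_K,n_L$ count the $H$-orbits of sections of $H/K\to H/M$ with stabilizer $K$ or $L$. No other stabilizers occur, because $M/K$ acts freely on the fibres. In particular these integers do not depend on $T$ or $x$. If $H$ is cyclic and $[M:K]=p$, there are no terms $L$, and $n_K=p^{p-2}$.

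Every norm is a composite of norms of index $p$.

**Lemma 2.1.** *If $T$ satisfies (L) and $\mathfrak c(T)=0$, then (1) defines a $\delta$-structure on $T(G)$.*

*Proof.* The element $\delta(a)$ is unique, and $\delta(0)=\delta(1)=0$. Put $w=p-v_M^H$, so that $w^2=pw$. Multiplicativity and (3) give
$$\begin{aligned}
N_M^H(ab)&=(ab)^p+w\big(a^p\delta(b)+b^p\delta(a)+p\delta(a)\delta(b)\big),\\
N_M^H(a+b)&=(a+b)^p+w\big(\delta(a)+\delta(b)-c(a,b)\big).
\end{aligned}$$
Uniqueness yields the $\delta$-ring axioms. ∎

The next construction uses ghost coordinates in the manner of Dress–Siebeneicher [DS] and of Sulyma's transversal coordinates. Compare also Oh's necklace rings over $\lambda$-rings [O].

**Proposition 2.2.** *Let $A$ be a $\delta$-ring. The Green functor $\mathcal B_A=A\otimes\Omega$ has a unique Tambara structure satisfying (1) for all $a\in A$. For any Tambara functor $T$, the Tambara maps $\mathcal B_A\to T$ correspond to the ring maps $f:A\to T(G)$ such that*
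$$N_M^H(f(a))=f(a)^p+(p-v_M^H)f(\delta(a))\tag{5}$$
*for all $a\in A$ and all $M<H$ of index $p$.*

*Proof.* Green maps $\mathcal B_A\to T$ correspond to ring maps $A\to T(G)$. Every element of $\mathcal B_A(M)$ is a sum of transfers of elements of $A$. By (3) and (4), a Green map commutes with all norms as soon as it commutes with index-$p$ norms of elements of $A$. This proves uniqueness and, given existence, the universal property.

For existence we first build an auxiliary Tambara functor. Fix a finite $E\le G$. For a finite $E$-set $X$, let $\Gamma(X)$ be the ring of families $(a_K)_{K\le E}$ of $E$-invariant functions $a_K:X^K\to A$. For $f:X\to Y$, let $f^*$ be pullback, and for $y\in Y^K$ put
$$(f_+a)_K(y)=\sum_{x\in f^{-1}(y)^K}a_K(x),\qquad
(f_\times a)_K(y)=\prod_{Kx\subset f^{-1}(y)}\phi^{\log_p|Kx|}\big(a_{K_x}(x)\big).$$
The product runs over $K$-orbits, and $K_x$ is the stabilizer of $x$ in $K$.

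We check the Tambara axioms.

- $\Gamma$ takes disjoint unions to products.
- Both operations commute with base change, since they are defined fibrewise.
- Transfers clearly compose. For $X\to Y\to Z$ and $z\in Z^K$, a $K$-orbit in $X_z$ amounts to an orbit $Ky\subset Y_z$ together with a $K_y$-orbit in $X_y$. The sizes multiply, so norms compose.
- For $X\xrightarrow fY\xrightarrow gZ$, expand the product of sums $(g_\times f_+a)_K(z)$, using that $\phi$ is a ring map. There is one term for each $K$-equivariant section $s$ of $f$ over $g^{-1}(z)$, namely $\prod_{Ky}\phi^{\log_p|Ky|}(a_{K_y}(s(y)))$. This is the distributive law.

On orbits we get $\Gamma(H)=\prod_{K\le H}A$, independently of $E$, with
$$(N_L^Ha)_K=\phi^{\log_p[K:K\cap L]}(a_{K\cap L})^{[H:K+L]}.\tag{6}$$
The $K$-coordinate of $v_M^H$ is $p$ if $K\le M$ and $0$ otherwise. Hence constant families $a\in A$ satisfy (1).

Suppose $A$ is $p$-torsion-free. The Green map $A\otimes\Omega\to\Gamma$ is given by the table of marks, which is triangular with powers of $p$ on the diagonal. It is therefore injective. Its image is closed under norms by (1), (3) and (4), which proves existence in this case.

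In general write $A=P/\mathfrak a$, with $P$ a free $\delta$-ring and $\delta(\mathfrak a)\subset\mathfrak a$. The ideals $\mathfrak a\otimes\Omega(H)$ are closed under restrictions and transfers. They are closed under norms by (1), (3) and (4). So they form a Tambara ideal, and the quotient is a Tambara functor [N]. ∎

Let $|H|=p^h$. For $x\in A$ we have
$$N_0^H(x)=\phi^h(x)[H/H]-\phi^{h-1}(\delta(x))\sum_{[H:M]=p}[H/M]+(\text{orbits of size}\ge p^2).\tag{7}$$
Indeed, by naturality we may assume $A$ is $p$-torsion-free. The coordinates of $\sum_K a_K[H/K]$ at $H$ and at $M$ are $a_H$ and $a_H+pa_M$. By (6), those of $N_0^H(x)$ are $\phi^h(x)$ and $\phi^{h-1}(x)^p$.

**Definition 2.3.** For a $\delta$-pair $(A,I)$, let $J\subset\mathcal B_A$ be the Tambara ideal generated by $I\subset\mathcal B_A(0)$, and put
$$\mathcal P_r(A,I)=\mathcal B_A/J.$$
Thus maps $\mathcal P_r(A,I)\to T$ are the ring maps $A\to T(G)$ that satisfy (5) and send $I$ to zero in $T(0)$.

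**Lemma 2.4.** *If elements $x_j$ generate $I$, then $J(H)$ is the $A$-span of the elements $\operatorname{tr}_K^HN_0^K(x_j)$, for $K\le H$.*

*Proof.* Put $J'(H)=\sum_{K,j}\operatorname{tr}_K^H\big(\mathcal B_A(K)\,N_0^Kx_j\big)\subset J(H)$. This is an ideal by Frobenius reciprocity. The family $J'$ is closed under transfers, under restrictions by (2), and under norms by (3) and (4). Since $J'(0)=I$, we get $J'=J$.

For $L<K$ we have
$$[K/L]\cdot N_0^Kx_j=\operatorname{tr}_L^K\big((N_0^Lx_j)^{[K:L]}\big).$$
Induction on $|K|$ now lets us replace the coefficients in $\mathcal B_A(K)$ by coefficients in $A$. ∎

It follows that $\mathcal P_r(A,I)(0)=A/I$, and that $\mathcal P_r(A,I)(H)$ does not depend on the ambient group. The construction also commutes with base change along maps of $\delta$-rings, including localization at primes containing $p$.

## 3. Comparison with Sulyma's functor

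**Proposition 3.1.** *Let $(A,I)$ be a prism and $T=\mathcal P_1(A,I)$. The map $A\to T_n$ is surjective with kernel $I_n$. Any lift $\pi_n\in A$ of $v_n$ generates $\phi^n(I)A$ and is congruent to $p$ modulo $I_{n-1}$.*

*Proof.* For the first claim, localize at a maximal ideal $\mathfrak n$. Then $I=(d)$ and $\delta(d)$ is a unit. By Lemma 2.4 and (7), the module $T_n$ has generators $b_k=[C_{p^n}/C_{p^k}]$ for $0\le k\le n$. Its relations are $db_0=0$ and
$$\phi^k(d)b_k-\phi^{k-1}(\delta(d))b_{k-1}+(\text{terms in }b_0,\dots,b_{k-2})=0\qquad(1\le k\le n).$$
Modulo $\mathfrak n$, these successively kill $b_0,\dots,b_{n-1}$. By Nakayama's lemma, $b_n=1$ generates $T_n$.

The annihilator of a cyclic module is its zeroth Fitting ideal. Our presentation matrix is square and triangular, with determinant $d\phi(d)\cdots\phi^n(d)$. Hence $T_n=A/I_n$.

Now work globally. By Lemma 2.4 and (7), $T_n/\operatorname{tr}(T_{n-1})=A/\phi^n(I)A$. Thus $\pi_nA+I_n=\phi^n(I)A$. Since $I_n\subset I\phi^n(I)A$, Nakayama's lemma gives $\pi_nA=\phi^n(I)A$. The congruence holds because $v_n$ restricts to $p$. ∎

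The transfer and norm $A/I_{n-1}\to A/I_n$ are therefore
$$x\mapsto\pi_nx,\qquad x\mapsto\phi(x)-\pi_n\delta(x).$$
These are Sulyma's formulas. Their images in $A/I_{n-1}\times A/\phi^n(I)A$ are $(px,0)$ and $(x^p,\phi(x))$, which is his definition for transversal prisms [S1, Construction 3.3]. His maps for other prisms are induced from the transversal case, so they agree with ours by naturality.

**Proof of Proposition D.** Being cohomological means that $\operatorname{tr}_K^H\operatorname{res}^H_Kx=[H:K]x$ and $N_K^H\operatorname{res}^H_Kx=x^{[H:K]}$ for all $K\le H$ and all $x$. By (1) and Proposition 3.1, this is equivalent to $v_n=p$ for all $n$.

If $v_n=p$, then (1) and (4) give
$$p-(1-p^{p-1})v_{n+1}=N(p)=N(v_n)=p^{p-1}v_{n+1},$$
so $v_{n+1}=p$. It therefore suffices to consider $v_1$.

Work locally, with $I=(d)$. The equation $N(d)=0$ says that $(v_1-p)\delta(d)=d^p$ in $A/(d\phi(d))$. Hence $v_1=p$ if and only if $d^{p-1}\in(\phi(d))$.

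If $d^{p-1}=a\phi(d)$, then $d^{p-1}(1-ad)=ap\delta(d)$, so $d^{p-1}\in(p)$. Conversely, if $d^{p-1}=pb$, then $\phi(d)=p(\delta(d)+bd)$ is a unit multiple of $p$, so it divides $d^{p-1}$. This proves the criterion.

For the example, take $A=\mathbb Z_p[\epsilon]/(\epsilon^2)$ with $\phi(\epsilon)=0$, and $d=p+\epsilon$. Then $d$ is a nonzerodivisor and $\phi(d)=p$, so $(A,(d))$ is a prism. We have $d\notin pA$ and $d^2\in pA$. For odd $p$ this prism is non-crystalline and satisfies the criterion. ∎

## 4. Infinite subgroups and full faithfulness

In this section $(A,I)$ is a complete $\delta$-pair, $\mathfrak m=(p,I)$, and $T=\mathcal P_r(A,I)$.

**Lemma 4.1.** *Fix a finite $C\le G$. If $H\ge C$ is finite and $[H:C]$ is large enough, then $\operatorname{res}_C^HJ(H)\subset\mathfrak mJ(C)$.*

*Proof.* Let $x$ run over a finite set of generators of $I$. For $K\le H$ and $L=K\cap C$, formula (2) gives
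$$\operatorname{res}_C^H\operatorname{tr}_K^HN_0^Kx=[H:K+C]\operatorname{tr}_L^C\big((N_0^Lx)^{[K:L]}\big).$$
If $K+C\ne H$, this lies in $pJ(C)$. Otherwise $[K:L]=[H:C]$.

The element $N_0^Lx$ is nilpotent in $\mathcal B_A(L)/\mathfrak m\mathcal B_A(L)$. Indeed, its coefficient of $[L/L]$ lies in $\mathfrak m$ by (7), and $[L/L']^2=[L:L'][L/L']$ is divisible by $p$ for $L'<L$. So all sufficiently high powers of $N_0^Lx$ lie in $\mathfrak mJ(L)$. There are only finitely many pairs $(L,x)$, so one bound on $[H:C]$ works for all of them. ∎

The next result is an algebraic analogue of the Segal conjecture for tori; compare [CDD].

**Proposition 4.2.** *For every infinite $S\le G$, the natural map $A\otimes\Omega(\pi_0S)\to T(S)$ is bijective. In particular $T(G)=A$.*

*Proof.* We show that both arrows in
$$A\otimes\Omega(\pi_0S)\to\mathcal B_A(S)\to T(S)$$
are bijective. Write $S=S^0\oplus F$ with $p^eF=0$. The groups $H=S[p^n]$ with $n\ge e$ are cofinal among the finite subgroups of $S$, and they surject onto $\pi_0S$.

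*The first arrow.* For such $H$, inflation identifies $A\otimes\Omega(\pi_0S)$ with the span of the basis elements $[H/K]$ with $K\supset H\cap S^0$. Let $Q(H)$ be the quotient of $\mathcal B_A(H)$ by this span. It is a finite free $A$-module.

Put $H'=S[p^{n+e+1}]$. We claim that restriction sends $Q(H')$ into $pQ(H)$. For $K\le H'$,
$$\operatorname{res}_H^{H'}[H'/K]=[H':K+H]\,[H/(K\cap H)].$$
This is divisible by $p$ unless $K+H=H'$. In that case $H$ surjects onto $D=H'/K$. Since
$$p^eH\subset H\cap S^0=p^{e+1}H',$$
we get $p^eD\subset p^{e+1}D$, and so $p^eD=0$. Hence $K\supset H\cap S^0$, and the restriction vanishes in $Q(H)$. This proves the claim.

As $A$ is $p$-adically separated, $\varprojlim Q(H)=0$. So the first arrow is bijective.

*The second arrow.* By Lemma 4.1, choose a cofinal sequence $H_1\le H_2\le\cdots$ in $S$ with $\operatorname{res}J(H_{i+1})\subset\mathfrak mJ(H_i)$. Each $\mathcal B_A(H_i)$ is $\mathfrak m$-adically separated, so $\varprojlim J(H_i)=0$.

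Given elements $j_i\in J(H_i)$, the series
$$s_i=\sum_{k\ge i}\operatorname{res}^{H_k}_{H_i}j_k$$
converges in $\mathcal B_A(H_i)$. Its $k$th term is a combination of a fixed finite set of generators of $J(H_i)$, with coefficients in $\mathfrak m^{k-i}$. Summing the coefficients in $A$ shows that $s_i\in J(H_i)$. Moreover $s_i-\operatorname{res}s_{i+1}=j_i$. Thus $\varprojlim^1J(H_i)=0$, and the second arrow is bijective. ∎

**Corollary 4.3.** *Let $(A,I)$ and $(A',I')$ be complete $\delta$-pairs, and let $r\ge1$. Passing to the limit identifies Tambara maps $\mathcal P_r(A,I)\to\mathcal P_r(A',I')$ with the ring maps $f:A\to A'$ such that $f(I)\subset I'$ and*
$$f(\delta(a))-\delta(f(a))\in\mathfrak c(\mathcal P_r(A',I'))\quad\text{for all }a\in A.$$

*Proof.* By Proposition 4.2, the target has value $A'$ at $G$. Apply the universal property in Definition 2.3, and subtract formula (1) for $f(a)$ from (5). ∎

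**Proof of Theorem A.** The functors were constructed in §2 and compared with Sulyma's in §3. Let $r\ge2$ and $v=v_{\Sigma^0}^{\Sigma}$. By Proposition 4.2, $T(\Sigma)$ is free over $A$ with basis $1,v$. If $y\in\mathfrak c(T)$, then $py-yv=0$ in $T(\Sigma)$, so $y=0$. Thus $\mathfrak c(T)=0$ for every complete $\delta$-pair, and Corollary 4.3 gives full faithfulness. ∎

Explicitly, $\delta$ is recovered from the identity $N_{\Sigma^0}^{\Sigma}(a)=\phi(a)-\delta(a)v$ in the free module $A\oplus Av$.

## 5. The essential image in higher rank

**Proposition 5.1.** *Let $r\ge3$. Every $G_r$-Tambara functor satisfying (B1) satisfies (L).*

*Proof.* Fix $a\in A=T(G)$. For a nonzero character $\chi\in\operatorname{Hom}(G,\mathbb Q_p/\mathbb Z_p)=\mathbb Z_p^r$, put
$$S_\chi=\ker(p\chi),\qquad S'_\chi=\ker\chi.$$
Write $\chi=p^k\chi_0$, with $\chi_0$ part of a basis. Then $S_\chi\cong C_{p^{k+1}}\oplus G_{r-1}$. Thus $\pi_0S_\chi$ is cyclic, and $S'_\chi$ is the preimage of its unique maximal subgroup. Write $N_\chi(a)$ and $v_\chi$ for the elements of $T(S_\chi)$ attached to $S'_\chi<S_\chi$.

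Let $\chi_1$ be the first coordinate. By (B1), the restriction $T(S_{\chi_1})\to T(S'_{\chi_1})$ is
$$A\oplus Av_{\chi_1}\to A,\qquad b+b'v_{\chi_1}\mapsto b+pb'.$$
Its kernel is $A(p-v_{\chi_1})$. By (2), this kernel contains $N_{\chi_1}(a)-a^p$. So there is $y\in A$ such that
$$N_\chi(a)=a^p+(p-v_\chi)y\tag{8}$$
holds for $\chi=\chi_1$.

Suppose (8) holds for $\chi'$, and let $\chi$ be linearly independent of $\chi'$. We show that (8) holds for $\chi$, with the same $y$. The map $(\chi,\chi'):G\to G_2$ is surjective, and its kernel is infinite because $r\ge3$. Let $U$ be the preimage of the diagonal subgroup of order $p$. Then $U$ is an infinite subgroup of $S_\chi\cap S_{\chi'}$, and $\chi|_U=\chi'|_U\ne0$.

Equations (8) for $\chi$ and for $\chi'$ therefore restrict to the same equation in $T(U)$. Since $U\not\le S'_\chi$, the map $\pi_0U\to\pi_0S_\chi$ is surjective. Inflation $\Omega(\pi_0S_\chi)\to\Omega(\pi_0U)$ is then a split injection of abelian groups. By (B1), $T(S_\chi)\to T(U)$ is injective, and (8) follows for $\chi$.

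Starting from $\chi_1$, at most two such steps reach any nonzero character. So (8) holds for all $\chi\neq0$.

Finally, let $M<H$ be finite subgroups with $[H:M]=p$. Extend a character of $H$ with kernel $M$ to a character $\chi$ of $G$. Then $H\le S_\chi$ and $H\cap S'_\chi=M$. Restricting (8) to $H$ gives (1) with $\delta(a)=y$. ∎

**Proof of Theorem B.** Full faithfulness is Theorem A.

Let $(A,I)$ be a complete prism. Proposition 4.2 gives (B1), and with it (B2) and (L). By Lemma 2.4, $\Phi^HJ$ is locally generated by $N_0^H(d)$, where $d$ is a local generator of $I$. This gives (B3). Since $N_{\Sigma^0}^{\Sigma}(x)=\phi(x)-\delta(x)v$ in $A\oplus Av$, condition (B4) says exactly that $\delta(I)A=A$.

Conversely, let $T$ satisfy the stated conditions. It satisfies (L), by hypothesis if $r=2$ and by Proposition 5.1 if $r\ge3$. Condition (B1) for $\Sigma$ gives $\mathfrak c(T)=0$. By Lemma 2.1, $A$ is a $\delta$-ring satisfying (1). By (B2) and (B4), $(A,I)$ is a complete prism.

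By Proposition 2.2 and (B3), $\varepsilon:\mathcal B_A\to T$ is a surjective Tambara map. Its kernel $R$ contains $J$. We show that $R(H)=J(H)$ by induction on $|H|=p^h$. For $h=0$, both equal $I$.

Let $h>0$. Choose $M<H$ of index $p$, localize at a maximal ideal $\mathfrak n$, and write $I=(d)$. Let $\lambda:R(H)\to A/\mathfrak n$ take the coefficient of $[H/M]$.

For $K<H$ with $K\ne M$, the map $\lambda$ clearly kills transfers from $R(K)$. It also kills transfers from $R(M)=J(M)$: by Lemma 2.4 and (7), the coefficient of $[M/M]$ in an element of $J(M)$ lies in $(\phi^{h-1}(d))\subset\mathfrak n$. So $\lambda$ factors through $\Phi^HR$.

By (7),
$$\lambda(N_0^Hd)=-\phi^{h-1}(\delta(d))\ne0.$$
Hence $N_0^Hd\notin\mathfrak n\Phi^HR$. As $\Phi^HR$ is a cyclic module over a local ring, $N_0^Hd$ generates it. Thus $R(H)$ is spanned by $N_0^Hd$ and by transfers from the modules $R(K)=J(K)$ with $K<H$. All of these lie in $J(H)$.

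We conclude that $R=J$, so $T\cong\mathcal P_r(A,I)$. ∎

## 6. Rank one

**Lemma 6.1.** *Let $T$ be a $G_1$-Tambara functor satisfying (C1), (C2) and (L). Put $A=T(G_1)$, $K_n=\ker(A\to T_n)$ and $I=K_0$. Choose any lifts $\pi_n\in A$ of $v_n$.*

1. *The ideal $I$ is invertible, $A$ is derived $(p,I)$-complete, and $K_n=\pi_1\cdots\pi_nI$.*
2. *If $T_0$ is $p$-torsion-free, then $\mathfrak c(T)=0$.*

*Proof.* By (C1), $T_n=A/K_n$. Note that $\pi_n\equiv p\pmod{K_{n-1}}$.

*Step 1: the radical.* Let $x\in K_{n-1}$. Its norm in $T_n$ is zero, so (L) gives $x^p\in(p,v_n)T_n$. Since $v_n^2=pv_n$, the element $x$ is nilpotent in $T_n/p$. By induction,
$$I\subset\sqrt{pA+K_n}\quad\text{for all }n.\tag{9}$$
Hence $(p,I)$ maps into the Jacobson radical of every $T_n$, and so lies in the Jacobson radical of $A$. So do the $\pi_n$.

*Step 2: a second presentation of $A$.* For $n\ge1$ put
$$\bar T_n=T_n/\operatorname{tr}(T_0)=A/(K_n+\pi_1\cdots\pi_nA).$$
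Transfer maps the tower $\cdots\xrightarrow pT_0\xrightarrow pT_0$ onto the tower of ideals $\operatorname{tr}(T_0)\subset T_n$. By (2), the kernels consist of $p$-power torsion. That torsion is bounded, so the tower of kernels is pro-zero.

Since $T_0$ is derived $p$-complete, the first tower has vanishing $\varprojlim$ and $\varprojlim^1$. So does the second. Therefore $A=\varprojlim\bar T_n$.

*Step 3: invertibility.* We have $I=\varprojlim L_n$, where $L_n=I/K_n$ is an invertible $\bar T_n$-module. The surjection $L_{n+1}\otimes_{\bar T_{n+1}}\bar T_n\to L_n$ of invertible modules is an isomorphism.

Choose $s$ elements of $I$ generating $L_1$. By Step 1 and Nakayama's lemma, they define surjections $q_n:\bar T_n^s\to L_n$ for all $n$. By projectivity, a section of $q_n$ lifts to a map $\sigma:L_{n+1}\to\bar T_{n+1}^s$. The map $q_{n+1}\sigma$ is the identity modulo an ideal in the Jacobson radical, so it is invertible. Then $\sigma(q_{n+1}\sigma)^{-1}$ is a section of $q_{n+1}$ lifting the given one.

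We obtain compatible idempotent matrices, whose limit exhibits $I$ as a direct summand of $A^s$ with $I\otimes_A\bar T_n=L_n$. Every maximal ideal of $A$ comes from $\bar T_1$, so $I$ has rank one. The identity $I\otimes_A\bar T_n=I/K_n$ says that
$$K_n=IK_n+\pi_1\cdots\pi_nI.\tag{10}$$

*Step 4: completeness.* By (9), each $T_n$ is derived $(p,I)$-complete. Hence so are $A$ and $K_n/\pi_1\cdots\pi_nI$. By (10) and the derived Nakayama lemma, the last module is zero. This proves part 1.

*Step 5: part 2.* Suppose $A/I$ is $p$-torsion-free. Then $A[p]=I[p]=I\cdot A[p]$, since $I$ is flat. The derived Nakayama lemma gives $A[p]=0$.

Locally write $I=(d)$. Since $d,p$ is a regular sequence, $d$ is a nonzerodivisor modulo $p$. By (9), some power of $d$ lies in $(p,\pi_n)$, so $\pi_n$ is also a nonzerodivisor modulo $p$. As $A$ is $p$-torsion-free, it follows that $A/\pi_n$ and $A/K_n$ are $p$-torsion-free.

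If $\pi_nx\in K_{n-1}$, then $px\in K_{n-1}$, and so $x\in K_{n-1}$. Thus
$$K_{n-1}\cap\pi_nA=K_n.$$
Now let $y\in\mathfrak c(T)$. Then $(p-\pi_n)y\in K_n\subset\pi_nA$, so $y\in\pi_nA$ for all $n\ge1$. By induction, $Iy\subset K_n$ for all $n$. Hence $Iy=0$, and $y=0$. ∎

**Proof of Theorem C.** First let $(A,I)$ be a bounded prism and $T=\mathcal P_1(A,I)$. By Propositions 3.1 and 4.2, $T_n=A/I_n$ and $T(G_1)=A$. So (C1) and (L) hold. Moreover
$$T_n/\operatorname{tr}(T_0)=A/(\pi_1\cdots\pi_n),\qquad\ker(T_n\to T_0)=I/\pi_1\cdots\pi_nI,$$
which gives (C2).

*Part 1.* Write $\mathfrak c=\mathfrak c(\mathcal P_1(A',I'))$. If $\mathfrak c=0$, bijectivity follows from Corollary 4.3.

Suppose $0\ne y\in\mathfrak c$. Extend $\delta$ to $A'[t]$ by $\delta(t)=y$, and then to the $(p,I',t)$-adic completion $A=A'[[t]]$. The pair $(A,I'A)$ is a complete prism. Let $f:A\to A'$ be evaluation at $t=0$. For $g=g_0+th$ with $g_0\in A'$, we have
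$$\delta(g)=\delta(g_0)+\phi(h)y+t^p\delta(h)-c(g_0,th).$$
Hence $f(\delta(g))-\delta(f(g))=f(\phi(h))y\in\mathfrak c$. By Corollary 4.3, $f$ defines a Tambara map. It does not come from a map of prisms, since $f(\delta(t))=y\ne0=\delta(f(t))$.

For transversal prisms, $\mathfrak c=0$ by Lemma 6.1. For crystalline prisms, all $v_n$ equal $p$ by Proposition D, so $\mathfrak c=A'$.

*Part 2.* The functor to pairs is fully faithful by Corollary 4.3. Given a pair $(T,\delta)$, Lemma 6.1 shows that $(A,I)$ is a bounded prism. The universal property gives a surjection $\mathcal P_1(A,I)\to T$. Choose $\pi_n\in A$ lifting the element $v_n$ of the source. It also lifts the element $v_n$ of $T$. Lemma 6.1 and Proposition 3.1 give
$$K_n=\pi_1\cdots\pi_nI=I_n,$$
so the surjection is an isomorphism.

*Part 3.* Full faithfulness follows from part 1. For a transversal prism, choose $x_j\in I$ and $a_j\in A$ with $\sum a_j\delta(x_j)=1$. Applying (1) to $N(x_j)=0$ gives $v_1-p=\sum a_jx_j^p$. So (C3) holds.

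Conversely, let $T$ satisfy (C1), (C2), (C3) and (L). By Lemmas 6.1 and 2.1, $A$ carries a $\delta$-structure satisfying (1). By part 2, it remains to show that $\delta(I)A=A$.

By (C3), we may choose $\pi_1\in p+I^p$. Localize at a maximal ideal, and write $I=(d)$ and $\pi_1=p+ad^p$. In $T_1=A/(d\pi_1)$ we have
$$0=N(d)=d^p\big(1-a\delta(d)\big).$$
Cancelling $d$ gives
$$d^{p-1}\big(1-a\delta(d)\big)\in(\pi_1)\subset(p,d^p).$$
Since $d$ is a nonzerodivisor modulo $p$, we get $1-a\delta(d)\in(p,d)$. Hence $\delta(d)$ is a unit. ∎

## 7. A separation hypothesis is necessary

On arbitrary derived complete prisms, the functor $(A,I)\mapsto(A/I_n)_n$ is not faithful.

Let $\mathfrak S=\mathbb Z_p[[u]]$ with $\phi(u)=u^p$. Put $d=p-u$ and $e_n=\phi(d)\cdots\phi^n(d)$. Let $F$ be the module of $(p,u)$-adically null sequences $(x_n)_{n\ge1}$ in $\mathfrak S$, and let $X$ be the cokernel of the map $(x_n)\mapsto(e_nx_n)$ on $F$. This map is injective on $F$ and on $F/dF$. So $X$ is derived complete and has no $d$-torsion.

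The class $z\in X$ of $(e_n)_n$ is nonzero, because $(1,1,\dots)\notin F$. Deleting the first $k-1$ entries of $(e_n)_n$ does not change its class, so $z\in e_kX$ for every $k$.

Give the square-zero extension $A=\mathfrak S\oplus X$ the $\delta$-structure $\delta(s+x)=\delta(s)-s^{p-1}x$. Then $(A,(d))$ is a prism, and $0\ne dz\in\bigcap_nI_n$. Give $\mathfrak S[\epsilon]/(\epsilon^2)$ the $\delta$-structure defined by the same formula. The two maps of prisms $\mathfrak S[\epsilon]/(\epsilon^2)\to A$ sending $\epsilon$ to $0$ and to $dz$ are distinct, but they agree modulo every $I_n$.

In this example $\phi(d)$ is a zerodivisor, a possibility not considered in [S1, Construction 3.3]. None of the proofs above assumes that the ideals $\phi^n(I)A$, $n\ge1$, are invertible.
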